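\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{\operatorname{End}}

\title[Symplectic Schur multipliers]{An elementary computation of the Schur multiplier of $Sp(2g,\Z/D\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof that, for $D$ a multiple of $4$, the Schur multiplier of $Sp(2g,\Z/D\Z)$ is $\Z/2\Z$ if $g\geq 4$ and $(\Z/2\Z)^2$ if $g=3$.
\end{abstract}

\maketitle

\section{Introduction and statements}

Write $Sp(2g,R)$ for the symplectic group of degree $2g$ over a commutative ring $R$, and $H_2$ for second homology with integer coefficients. Deligne \cite{De} proved that, for $g\geq4$, twice the generator of $H_2(Sp(2g,\Z))=\Z$ dies in every finite quotient of the universal central extension. Whether the generator itself survives is a question about the groups $H_2(Sp(2g,\Z/D\Z))$. These vanish for $g\geq 4$ and $4\nmid D$, by work of Stein and Steinberg. The remaining moduli were treated by Funar and Pitsch \cite{FP1}, and independently by Benson, Campagnolo, Ranicki and Rovi \cite{BCRR}. The purpose of this note is to give a simpler proof of their result.

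\begin{theorem}\label{main}
If $D$ is a positive multiple of $4$, then
\[
H_2(Sp(2g,\Z/D\Z))\cong
\begin{cases}
\Z/2\Z & \text{for } g\geq 4,\\
\Z/2\Z\oplus\Z/2\Z & \text{for } g=3.
\end{cases}
\]
\end{theorem}

Theorem 1.1 of \cite{FP1} gives the value $\Z/2\Z$ for all $g\geq3$. That is false for $g=3$: the right value was found in \cite{BCRR}, and the correction is recorded in \cite[\S1]{FP2}. Our argument covers both cases. The analogous computations for special linear groups are due to Beyl \cite{Beyl} and to Dennis and Stein \cite{DS}.

The proof in \cite{FP1} uses Deligne's theorem, the congruence subgroup property, theta functions, and Stein's stability and isomorphism theorems. The one in \cite{BCRR} uses Sato's abelianization of congruence subgroups and theorems of Griess and Dempwolff. Of the two further proofs in \cite{FP2}, one rests on the hermitian $K$-theory of Barge and Lannes, and the other on Weil representations and Gervais' work on mapping class groups. We need none of these theorems. Apart from textbook facts, we quote only the following two results, which belong to the older case $4\nmid D$ and are also used in \cite{FP1}.
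\begin{itemize}
\item[(A)] (Steinberg \cite[Thm.~1.1]{Steinberg}.) $H_2(Sp(2g,\F_2))$ is $0$ for $g\geq4$ and $\Z/2\Z$ for $g=3$.
\item[(B)] (Stein \cite[Thm.~2.13, Prop.~3.3(a)]{Stein}; see \cite[\S3.1]{FP1}.) For $m$ odd and $g\geq3$, one has $H_2(Sp(2g,\Z/m\Z))=0$.
\end{itemize}

We show that a central extension of $Sp(2g,\Z/2^k\Z)$ comes from $Sp(2g,\Z/2^{k-1}\Z)$ as soon as it is abelian over the kernel of the reduction map. This condition holds automatically for $k\geq3$. For $k=2$ it amounts to a single sign, and the Pauli matrices show that the sign can be $-1$.

The idea of working along the congruence filtration is not new. Following Putman \cite{Pu}, Funar and Pitsch \cite{FP2} obtained in this way the upper bound for $D=4$ and $g\geq4$, and they remark that they could not complete the proof by this route. Our contribution is Lemma \ref{key} and its direct proof, valid for every $k\geq2$. It takes the place of Putman's vanishing theorem for homology with adjoint coefficients \cite[Thm.~G]{Pu}, which excludes levels divisible by $4$ and whose proof includes a computer calculation. It also reproves Stein's theorem that the multiplier is the same for all $k\geq2$. The use of commutators of lifts is classical (see \cite[\S8]{Milnor}). The projective representation in Section \ref{pauli} is the well-known Weil representation of \cite{GH}, which also appears in \cite{BCRR,FP2}. That it is nonabelian over the level $2$ subgroup was observed in \cite[\S2]{BCRR}.

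\section{Preliminaries}

\subsection{Commutators in central extensions}
For a finite group $G$, put $M(G)=H^2(G;\C^*)$. This group is dual, hence isomorphic, to $H_2(G)$, and it classifies the central extensions
\[
1\to\C^*\to E\to G\to1 .
\]
Fix such an $E$. If $a,b\in G$ commute, let $\{a,b\}\in\C^*$ be the commutator $\tilde a\tilde b\tilde a^{-1}\tilde b^{-1}$ of any two lifts. This symbol is unchanged when $a$ and $b$ are conjugated simultaneously. As a function of either variable, it is a character of the centralizer of the other. It equals $\alpha(a,b)/\alpha(b,a)$ for any cocycle $\alpha$ defining $E$, so it is also multiplicative in the class of $E$.

\begin{lemma}\label{inflation}
Let $K$ be a normal subgroup of $G$.
\begin{enumerate}
\item If $K$ has no nontrivial $G$-invariant character, then the inflation map $M(G/K)\to M(G)$ is injective.
\item If some normal subgroup $S$ of $E$ maps isomorphically onto $K$, then the class of $E$ lies in the image of inflation.
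\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the five-term exact sequence, which contains
$\operatorname{Hom}(K,\C^*)^G\to M(G/K)\to M(G)$. In (2), $E$ is the pull-back of the central extension $E/S$ of $G/K$.
\end{proof}

\subsection{Transvections}
Let $V=(\Z/2^k\Z)^{2g}$ with its standard symplectic form $\langle\,,\rangle$, and let $G_k=Sp(V)$. We write $\bar v$ for the image of $v$ in $\bar V=V/2V$. For $\bar v\neq0$, define the transvection
\[
T_v(y)=y+\langle v,y\rangle v .
\]
It satisfies $\gamma T_v\gamma^{-1}=T_{\gamma v}$ for $\gamma\in G_k$. Recall that $G_1=Sp(\bar V)$ is generated by transvections and is perfect for $g\geq3$. By Witt's theorem, every isometry between subspaces of $\bar V$ extends to an element of $G_1$ (see \cite[Ch.~7, 8]{Taylor}).

Let $k\geq2$, $q=2^{k-1}$ and $K=\ker(G_k\to G_{k-1})$. The elements of $K$ are the maps $1+qX$, where $X\in\End(\bar V)$ and the form $\langle Xy,y'\rangle$ is symmetric. So $K$ is the additive group of symmetric bilinear forms on $\bar V$, and has order $2^{g(2g+1)}$. The involution
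\[
\tau_v=T_v^{\,q}\in K
\]
corresponds to the form $\langle v,y\rangle\langle v,y'\rangle$. It depends only on $\bar v$, so we also index it by nonzero vectors of $\bar V$. Fix a basis of $\bar V$, and call the number of nonzero coordinates of a vector its \emph{weight}. The $g(2g+1)$ elements $\tau_v$ with $v\in\bar V$ of weight $1$ or $2$ form a basis of $K$. Moreover,
\begin{equation}\label{seven}
\prod_{v\in U\setminus 0}\tau_v=1\qquad\text{for every $3$-dimensional subspace } U\subset\bar V,
\end{equation}
because a product of two linear forms on $U$ takes the value $1$ at $0$, $2$ or $4$ points.

\begin{lemma}\label{basic}
Let $g\geq2$ and $k\geq2$.
\begin{enumerate}
\item The map $G_k\to G_{k-1}$ is onto, and $K$ has no nontrivial $G_k$-invariant character. If $g\geq3$, then $G_k$ is perfect.
\item If $\bar e\neq0$, the stabilizer of $\bar e$ in $G_k$ is generated by the $T_v$ with $\langle v,e\rangle$ even and the $T_v^2$ with $\langle v,e\rangle$ odd.
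\end{enumerate}
\end{lemma}

\begin{proof}
Transvections of $G_{k-1}$ lift to $G_k$, and $K$ is generated by the $T_v^{\,q}$. Induction on $k$ therefore shows that $G_k\to G_{k-1}$ is onto, that $G_k$ is generated by the $T_v$, and that $\ker(G_k\to G_1)$ is generated by the $T_v^2$.

(1) All the $\tau_v$ are conjugate, so an invariant character takes the same value $\lambda$ on each of them. We have $\lambda^2=1$, and $\lambda^7=1$ by \eqref{seven}, so $\lambda=1$. Hence $K=[G_k,K]$, and perfectness follows by induction on $k$.

(2) The listed elements fix $\bar e$, and the group they generate contains $\ker(G_k\to G_1)$. So we may work in $\bar V$. Choose $f$ with $\langle e,f\rangle=1$, and let $H$ be the span of $e$ and $f$. If $\gamma e=e$, then $\gamma f=f+w+ae$ with $w\in H^\perp$ and $a\in\F_2$. The transvection $T_{e+w}$ sends this vector to $f$ or to $f+e$, and $T_e(f+e)=f$. We may thus assume that $\gamma$ also fixes $f$. Then $\gamma\in Sp(H^\perp)$ is a product of transvections $T_v$ with $v\in H^\perp$.
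\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to powers of $2$}
From now on $g\geq3$. Write $D=2^km$ with $m$ odd and $k\geq2$. The Chinese remainder theorem gives $Sp(2g,\Z/D\Z)=G_k\times Sp(2g,\Z/m\Z)$. Since $G_k$ is perfect, the K\"unneth formula and (B) give
\[
H_2(Sp(2g,\Z/D\Z))\cong H_2(G_k)\cong M(G_k).
\]

\subsection{Descending from $G_k$ to $G_{k-1}$}
Fix $e,f\in V$ with $\langle e,f\rangle=1$. For $k=2$, define a homomorphism
\[
\varepsilon:M(G_2)\to\{\pm1\},\qquad \varepsilon(E)=\{\tau_e,\tau_f\}.
\]
Its values are signs because $\tau_e^2=1$.

\begin{proposition}\label{descent}
The inflation map $M(G_{k-1})\to M(G_k)$ is injective for $k\geq2$. It is onto for $k\geq3$, and for $k=2$ its image is $\ker\varepsilon$.
\end{proposition}

The main step is the following lemma, which we prove in Section \ref{keyproof}.

\begin{lemma}\label{key}
Let $E$ be a central extension of $G_k$ by $\C^*$, where $k\geq 2$. If the preimage $\widetilde K$ of $K$ is abelian, then $E$ has a normal subgroup which maps isomorphically onto $K$.
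\end{lemma}

\begin{proof}[Proof of Proposition \ref{descent}]
Injectivity follows from Lemmas \ref{inflation}(1) and \ref{basic}(1). In an inflated extension, $\widetilde K=\C^*\times K$ is abelian. The converse holds by Lemmas \ref{key} and \ref{inflation}(2). So $E$ is inflated if and only if $\{\tau_v,\tau_w\}=1$ for all $v,w$.

Put $a=T_v^{\,q/2}$. If $a$ fixes $\bar w$, then it commutes with $\tau_w$, and
\[
\{\tau_v,\tau_w\}=\{a^2,\tau_w\}=\{a,\tau_w^2\}=1 .
\]
This applies unless $k=2$ and $\langle v,w\rangle$ is odd. In that case $(\bar v,\bar w)$ lies in the orbit of $(\bar e,\bar f)$, so $\{\tau_v,\tau_w\}=\varepsilon(E)$.
\end{proof}

\subsection{A nonsplit extension of $G_2$}\label{pauli}

\begin{proposition}\label{onto}
There is a central extension $E$ of $G_2$ with $\varepsilon(E)=-1$.
\end{proposition}

\begin{proof}
Write vectors of $V$ as pairs $(a,b)$ with $a,b\in(\Z/4\Z)^g$, so that $\langle(a,b),(a',b')\rangle=a\cdot b'-a'\cdot b$. On the space $\mathcal F$ of functions $\phi:\F_2^g\to\C$, define the Pauli operators
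\[
(W_{(a,b)}\phi)(y)=i^{\,a\cdot b}(-1)^{b\cdot y}\phi(y+\bar a).
\]
Direct substitution gives $W_uW_v=i^{\langle u,v\rangle}W_{u+v}$ and $W_{2v}=1$. Hence
\begin{equation}\label{weyl}
W_{u+2v}=(-1)^{\langle u,v\rangle}W_u=W_vW_uW_v^{-1}.
\end{equation}
Up to a scalar, $W_v$ is a translation followed by multiplication by a character. So the $W_v$, with one $v$ from each class modulo $2V$, form a basis of $\End(\mathcal F)$, and the first equality in \eqref{weyl} accounts for all linear relations among the $W_v$.

The group $G_2$ preserves these relations and the multiplication rule. It therefore acts on the algebra $\End(\mathcal F)$ by $\gamma\cdot W_v=W_{\gamma v}$. Every automorphism of a matrix algebra is inner, so we get a homomorphism $G_2\to PGL(\mathcal F)$. Let $E$ be the pull-back of $GL(\mathcal F)$.

Now $\tau_v(u)$ is $u+2v$ if $\langle u,v\rangle$ is odd, and $u$ otherwise. By \eqref{weyl}, $\tau_v$ acts as conjugation by $W_v$; that is, $W_v$ lifts $\tau_v$. Since $W_e$ and $W_f$ anticommute, $\varepsilon(E)=-1$.
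\end{proof}

The two propositions give $M(G_k)\cong M(G_2)$ for all $k\geq2$, and an exact sequence
\begin{equation}\label{exact}
1\to M(G_1)\to M(G_2)\xrightarrow{\ \varepsilon\ }\{\pm1\}\to1 .
\end{equation}
By (A), this proves Theorem \ref{main} for $g\geq4$.

\subsection{Proof of Lemma \ref{key}}\label{keyproof}
We will lift the $\tau_v$ equivariantly, and then adjust one sign so that the lifts satisfy \eqref{seven}.

\medskip
\noindent\emph{Step 1: $\{\gamma,\tau_e\}=1$ for every $\gamma\in G_k$ that fixes $\bar e$.}

Suppose that $H\subset V$ is spanned by two vectors with odd pairing. Then $V=H\oplus H^\perp$, and $H^\perp$ is a symplectic module of rank $2g-2\geq4$. For $v\in H$, the map $\{T_v,\cdot\,\}$ is a character of $Sp(H^\perp)$. Lemma \ref{basic}(1), applied to $H^\perp$, shows that
\begin{equation}\label{orth}
\{T_v,\kappa\}=1\qquad\text{for } v\in H \text{ and }\kappa\in K\cap Sp(H^\perp).
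\end{equation}
Since $\{\,\cdot,\tau_e\}$ is a character, it suffices to treat the generators given by Lemma \ref{basic}(2).

First let $\gamma=T_v$ with $\langle v,e\rangle$ even. If $\bar v=\bar e$, then $\tau_e$ is a power of $T_v$ and the claim is clear. Otherwise choose $v'$ with $\langle v,v'\rangle$ odd and $\langle e,v'\rangle$ even, and let $H$ be the span of $v$ and $v'$. Then $e$ is congruent modulo $2$ to a vector of $H^\perp$. So $\tau_e\in Sp(H^\perp)$, and \eqref{orth} applies.

Next let $\gamma=T_v^2$ with $\langle v,e\rangle$ odd, and let $H$ be the span of $e$ and $v$. Choose lifts $x$ of $T_v$ and $s$ of $\tau_e$, and put $c=xsx^{-1}s^{-1}$. As $\widetilde K$ is abelian and $s^2$ is central,
\[
c^2=xs^2x^{-1}s^{-2}=1 .
\]
We claim that $x$ commutes with $c$. The image of $c$ in $G_k$ is $\tau_{e+v}\tau_e=\tau_vh$, where $h=\tau_e\tau_v\tau_{e+v}$ is the map
\[
y\mapsto y+q\bigl(\langle e,y\rangle v+\langle v,y\rangle e\bigr).
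\]
This map is multiplication by $1+q$ on $H$ and the identity on $H^\perp$. Hence $h=z\kappa$, where $z\in K$ is the scalar $1+q$ and $\kappa\in K\cap Sp(H^\perp)$. We have $\{T_v,\tau_v\}=1$ because $\tau_v$ is a power of $T_v$. We have $\{T_v,z\}=1$ because $\{\,\cdot,z\}$ is a character of the perfect group $G_k$. Finally, $\{T_v,\kappa\}=1$ by \eqref{orth}. This proves the claim.

From $xsx^{-1}=cs$ we now get $x^2sx^{-2}=c^2s=s$, that is, $\{T_v^2,\tau_e\}=1$.

\medskip
\noindent\emph{Step 2: lifting the relations \eqref{seven}.}

From here on, all vectors lie in $\bar V$. The group $G_k$ acts on $E$ by conjugation. Choose a lift $s_e$ of $\tau_e$ with $s_e^2=1$, which is possible because $\C^*$ has square roots. By Step 1, the stabilizer of $e$ fixes $s_e$. So the formula $s_{\gamma e}=\gamma\cdot s_e$ defines a lift $s_v$ of $\tau_v$ for every $v\neq0$. The $s_v$ are commuting involutions, and $G_k$ permutes them as it permutes the vectors $v$.

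For a $3$-dimensional subspace $U\subset\bar V$, put
\[
\sigma(U)=\prod_{v\in U\setminus0}s_v .
\]
By \eqref{seven} this element lies in $\C^*$, and its square is $1$. It is therefore a sign, which depends only on the orbit of $U$. The symplectic form has rank $0$ or $2$ on $U$, so by Witt's theorem there are two orbits. Let $\sigma_0$ be the sign of the totally isotropic subspaces and $\sigma_1$ the sign of the others.

Take a symplectic basis $(e_j,f_j)$ of $\bar V$, and let $Y$ be the span of $e_1,f_1,e_2,e_3$. A plane $L\subset Y$ lies in exactly three hyperplanes $U_1,U_2,U_3$ of $Y$, and each vector of $Y\setminus L$ lies in exactly one of them. As $s_v^3=s_v$, we find that
\[
\sigma(U_1)\sigma(U_2)\sigma(U_3)=\prod_{v\in Y\setminus0}s_v ,
\]
whatever the choice of $L$. If $L$ is spanned by $e_2,e_3$, then all three $U_j$ are totally isotropic. If $L$ is spanned by $e_1,f_1$, then none of them is. Hence $\sigma_0^3=\sigma_1^3$, and so $\sigma_0=\sigma_1$.

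Replacing every $s_v$ by $\sigma_0s_v$ multiplies each $\sigma(U)$ by $\sigma_0^7=\sigma_0$. We may thus assume that $\sigma(U)=1$ for all $U$.

\medskip
\noindent\emph{Step 3: counting.}

The subgroup $S$ generated by the $s_v$ is normal in $E$ and maps onto $K$. A vector $v$ of weight at least $3$ is a sum of three nonzero vectors with disjoint supports. If $U$ is their span, the relation $\sigma(U)=1$ writes $s_v$ as a product of six elements $s_w$ with $w$ of smaller weight. So $S$ is generated by the $g(2g+1)$ commuting involutions $s_v$ with $v$ of weight $1$ or $2$. Hence $|S|\leq2^{g(2g+1)}=|K|$, and $S\to K$ is an isomorphism. \qed

\subsection{The case $g=3$}
The nontrivial element of $M(Sp(8,\Z/4\Z))=\Z/2\Z$ has $\varepsilon=-1$. Restrict it to a subgroup $Sp(6,\Z/4\Z)$ containing $T_e$ and $T_f$. The restricted class has order at most $2$ and still satisfies $\varepsilon=-1$. So \eqref{exact} splits for $g=3$, and (A) gives $M(G_2)\cong\Z/2\Z\oplus\Z/2\Z$. This completes the proof of Theorem \ref{main}. \qed

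\begin{thebibliography}{99}

\bibitem{BCRR} D.~Benson, C.~Campagnolo, A.~Ranicki and C.~Rovi, \emph{Cohomology of symplectic groups and Meyer's signature theorem}, Algebr. Geom. Topol. 18 (2018), 4069--4091.

\bibitem{Beyl} F.~R.~Beyl, \emph{The Schur multiplicator of $SL(2,\Z/m\Z)$ and the congruence subgroup property}, Math. Z. 191 (1986), 23--42.

\bibitem{De} P.~Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A-B 287 (1978), A203--A208.

\bibitem{DS} R.~K.~Dennis and M.~R.~Stein, \emph{The functor $K_2$: a survey of computations and problems}, in Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 243--280.

\bibitem{FP1} L.~Funar and W.~Pitsch, \emph{The Schur multiplier of finite symplectic groups}, arXiv:1103.1855.

\bibitem{FP2} L.~Funar and W.~Pitsch, \emph{Finite quotients of symplectic groups vs mapping class groups}, North-West. Eur. J. Math.; arXiv:2004.04129.

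\bibitem{GH} S.~Gurevich and R.~Hadani, \emph{The Weil representation in characteristic two}, Adv. Math. 230 (2012), 894--926.

\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971.

\bibitem{Pu} A.~Putman, \emph{The Picard group of the moduli space of curves with level structures}, Duke Math. J. 161 (2012), 623--674.

\bibitem{Stein} M.~R.~Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. 178 (1973), 165--191.

\bibitem{Steinberg} R.~Steinberg, \emph{Generators, relations and coverings of algebraic groups, II}, J. Algebra 71 (1981), 527--543.

\bibitem{Taylor} D.~E.~Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
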